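\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Veff}{V_{\rm eff}}

\begin{document}

\title[Equivariant Szeg\H{o} kernel coefficients of all orders]
{Equivariant Szeg\H{o} kernel coefficients of all orders on strongly pseudoconvex CR manifolds}
\author{Claude}
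\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act on a compact strongly pseudoconvex CR manifold, preserving the CR structure and a contact form, and suppose that $\ddbar_b$ has closed range. At every zero of the momentum map, we give a closed formula for all coefficients of the equivariant Szeg\H{o} kernel expansion in terms of the non-equivariant ones. We need neither a circle action nor any regularity or freeness assumption. The second coefficient is expressed through curvature, the second fundamental form of the orbit and the pseudohermitian torsion. When the torsion vanishes we also write out the third. This extends and corrects a theorem of Hsiao, Huang and Shao.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}

Let $(X,T^{1,0}X)$ be a compact strongly pseudoconvex CR manifold of dimension $2n+1$, $n\geq1$, and let $S$ be the orthogonal projection of $L^2(X)$ onto ${\rm Ker\,}\ddbar_b$. When $\ddbar_b$ has closed range, the Szeg\H{o} kernel $S(x,y)$ is a Fourier integral with complex phase, by Boutet de Monvel--Sj\"ostrand \cite{BS}. Hsiao--Shen \cite{HS} found the second coefficient of its symbol; see also Chang--Herrmann--Hsiao \cite{CHH}. If $X$ has a transversal CR $S^1$ action, the coefficients are those of a Bergman kernel expansion, and much more is known about them \cite{Lu,HHL,Xu}.

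Suppose that a compact Lie group $G$ acts on $X$. The isotypical components of $S$ concentrate on the zero set of the momentum map $\mu$. For circle bundles they were studied by Paoletti \cite{Pa} and Ma--Zhang \cite{MZ}. For general $X$, with $0$ a regular value of $\mu$, Hsiao--Huang \cite{HH} and Huang--Shao \cite{HuS} described their structure and leading term. Galasso \cite{Ga} recently obtained scaling expansions, with an explicit leading term, at singular points of $\mu$ on circle bundles.

The results on lower order terms that we know of all require a circle action. Ma--Zhang \cite{MZ} gave a recursive method and computed the second coefficient on K\"ahler manifolds, when $G$ acts freely on $\mu^{-1}(0)$, in terms of the geometry of the quotient. Hsiao--Huang--Shao \cite{HHS} gave formulas for the first two coefficients when $X$ has a transversal CR $S^1$ action, $0$ is a regular value and $G\times S^1$ acts freely near $\mu^{-1}(0)$. In a closely related problem, Tiba \cite{Ti} computed the second coefficient of Lagrangian states on K\"ahler manifolds.

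Here we drop the circle action, the regularity and the freeness, and we obtain a formula for the coefficients of every order. Without a circle action, the second coefficient contains a new term coming from the pseudohermitian torsion.

We turn to the statements; Section~\ref{s-prelim} contains our conventions. Let $X$ be connected and orientable, and let $J$ be the complex structure of the contact distribution $HX$. Fix a contact form $\omega_0$ with positive Levi form $-\frac1{2i}d\omega_0$, and put $\theta=-\omega_0$. Let $T$ be the Reeb field of $\theta$ and $\phi_s$ its flow, which need not be periodic or CR. As in \cite{HHS,HS}, we use the Levi metric $\langle\cdot,\cdot\rangle$ and its volume form.

\begin{ass}\label{a-main}
The operator $\ddbar_b$ has closed range in $L^2$, and the compact Lie group $G$ acts on $X$ preserving $\omega_0$ and $J$.
\end{ass}

The range is automatically closed if $n\geq2$, or if there is a transversal CR $S^1$ action \cite{Ko,Le}. For $\xi$ in the Lie algebra $\mathfrak g$ of $G$, write the induced vector field as
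\[
\xi_X=\xi^H+h_\xi T,\qquad \xi^H\in HX .
\]
The momentum map is $\mu(x)(\xi)=\omega_0(\xi_X(x))=-h_\xi(x)$. Fix any $p\in\mu^{-1}(0)$, with stabilizer $G_p$. Let $Y=G\cdot p$, let $d=\dim Y$, and let $\Veff(p)$ be the volume of $Y$ (the number of its points if $d=0$).

The orbit $Y$ is tangent to $HX$. We can therefore fix a small $s_0>0$ such that, for $0<|s|<s_0$, the map $\phi_s$ has no fixed point and $\phi_s(Y)\cap Y=\emptyset$. Take $\rho\in C^\infty_c((-s_0,s_0))$ equal to $1$ near $0$. Let $V_k$ be an irreducible unitary representation of $G$, of dimension $d_k$ and character $\chi_k$. All Haar measures have total mass one.

\begin{definition}
For real $m$, put
\begin{align*}
\wh S_m(x,y)&=\frac1{2\pi}\int S(\phi_{s/2}x,\phi_{-s/2}y)\,e^{-ims}\rho(s)\,ds,\\
\wh S_{k,m}(x,y)&=d_k\int_G\wh S_m(gx,y)\,\ol{\chi_k(g)}\,dg .
\end{align*}
\end{definition}

Thus $\wh S_{k,m}$ is the localized Fourier transform of the $G$-equivariant Szeg\H{o} kernel along the Reeb flow. In the setting of \cite{HHS}, $\wh S_{k,m}(p,p)$ equals their Fourier component $S_{k,m}(p,p)$ up to $O(m^{-\infty})$; see Theorem~\ref{t-circle}. By Lemma~\ref{l-symbol},
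\begin{equation}\label{e-sigma}
\wh S_m(x,x)\sim\sigma(x,m):=\sum_{j\geq0}a_j(x)m^{n-j},\qquad
a_0=\frac1{2\pi^{n+1}},\quad a_1=\frac{R}{4\pi^{n+1}},
\end{equation}
where $R$ is the Tanaka--Webster scalar curvature.

Our formula uses one operator on formal series in $m^{-1}$. For small $s$, let $J_\pm=\phi_{\pm s/2}^*J$ and
\begin{equation}\label{e-Js}
J_s=(J_++J_-)^{-1}\bigl(i(J_+-J_-)-2\bigr).
\end{equation}
Let $\sum_l s^lJ^{(l)}$ be the Taylor series of $J_s$. For $\xi\in\mathfrak g$, define
\begin{equation}\label{e-E}
\cE_\xi=m\,h_\xi+\sum_{l\geq0}U_l\,\pr_m^l,\qquad U_l=-\frac{i^l}{2}J^{(l)}\xi^H .
\end{equation}
The $U_l$ are vector fields on $X$, linear in $\xi$. We will see that $U_0=-\frac12J\xi^H$ and $U_1=\frac12\tau\xi^H$, where $\tau$ is the pseudohermitian torsion.

Choose a complement $\mathfrak m$ of $\mathfrak g_p$ in $\mathfrak g$, with projection ${\rm pr}:\mathfrak g\to\mathfrak m$. We identify $\mathfrak m$ with the Euclidean space $T_pY$ by $\xi\mapsto\xi_X(p)$, and write $\Delta_\xi$ for its Laplacian. For $f\in C^\infty(Y)$ and $\xi\in\mathfrak m$, set
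\[
u_f(\xi)=f(e^\xi p)\,\det\Bigl({\rm pr}\circ\frac{1-e^{-{\rm ad\,}\xi}}{{\rm ad\,}\xi}\Big|_{\mathfrak m}\Bigr).
\]
The representation enters through the function
\[
f_k\in C^\infty(Y),\qquad f_k(gp)=\int_{G_p}\ol{\chi_k(gg')}\,dg' .
\]
Note that $f_k(p)=\dim V_k^{G_p}$, and that $f_k=\ol{\chi_k}$ if $G_p$ is trivial.

Finally we need some invariants of the orbit. Let $\Delta_Y={\rm div\,grad}$ and $S_Y$ be the Laplacian and the scalar curvature of $Y$. Let $B$ be its second fundamental form for the Tanaka--Webster connection, whose curvature we denote by $\cR$. For an orthonormal basis $e_1,\dots,e_d$ of $T_pY$, put $\eps_a=(e_a-iJe_a)/\sqrt2$ and
\begin{align*}
C(v_1,v_2,v_3)&=\langle B(v_1,v_2),Jv_3\rangle, &
w&=\sum_{a,b}C(e_a,e_a,e_b)\,e_b,\\
P_Y&=\sum_{a,b}\langle\cR(\eps_a,\ol\eps_a)\eps_b,\ol\eps_b\rangle, &
\tau_Y&=\sum_a\langle\tau e_a,Je_a\rangle .
\end{align*}

\begin{theorem}\label{t-main}
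Under Assumption~\ref{a-main}, for every $p\in\mu^{-1}(0)$ and every $k$, as $m\to+\infty$,
\[
\wh S_{k,m}(p,p)\sim\sum_{j\geq0}m^{n-\frac d2-j}\,b_{j,k}(p),\qquad
b_{j,k}(p)=\frac{(2\pi)^{d/2}d_k}{\Veff(p)}\,L_jf_k .
\]
Here, for every $j\geq0$ and $f\in C^\infty(Y)$,
\begin{equation}\label{e-Lj}
L_jf=\sum_{\nu=0}^{3j}\binom{3j+\frac d2}{3j-\nu}\frac{1}{2^\nu\nu!}\,
\Delta_\xi^\nu\Bigl(u_f(\xi)\sum_{q=0}^{2\nu}\frac{i^q}{q!}\,[m^{n+\nu-j}](\cE_\xi^q\sigma)(p)\Bigr)\Big|_{\xi=0},
\end{equation}
and $[m^r]$ denotes the coefficient of $m^r$. The value $L_jf$ depends on $\sigma$ only through $a_0,\dots,a_j$. We have $L_0f=a_0f(p)$ and
\begin{equation}\label{e-L1}
L_1f=a_0\Bigl(\frac12\Delta_Yf-\frac i2\,df(w)+\mathcal V f\Bigr)(p),
\end{equation}
where
\begin{equation}\label{e-V}
\mathcal V=\frac R2-\frac{S_Y}8-\frac{P_Y}{16}+\frac{|B|^2}8-\frac{|C|^2}{12}-\frac{|w|^2}8+\frac{2n+1-d}4\,\tau_Y .
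\end{equation}
\end{theorem}

The expansion is pointwise in $p$; its order changes with the dimension of the orbit. Formulas \eqref{e-L1} and \eqref{e-V} are completely explicit. For $j\geq2$, formula \eqref{e-Lj} takes the non-equivariant coefficients as input, and we do not compute these. In the circle action case, $a_2$ is given in \cite{HHL}, and Xu \cite{Xu} has a closed formula for all Bergman kernel coefficients.

Let $\E$ denote the mean for the standard Gaussian measure on $\mathfrak m\cong T_pY$.

\begin{theorem}\label{t-circle}
Keep Assumption~\ref{a-main}, and let $p\in\mu^{-1}(0)$.

{\rm (i)} Suppose that $\tau\equiv0$. Then $\cE_\xi=mh_\xi+U$ with $U=-\frac12J\xi^H$. Let $\kappa_r(\xi)=(U^{r-2}|\xi^H|^2)(p)$, and let $u_r$ be the term of degree $r$ in the Taylor series of $u_f$. Then
\begin{equation}\label{e-L2}
\begin{split}
L_2f=\E\Bigl[\,&a_0\sum_{r=0}^4E_ru_{4-r}+a_1\,(E_2u_0+E_1u_1+u_2)\\
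&+i(Ua_1)(E_1u_0+u_1)+\bigl(a_2-\tfrac12U^2a_1\bigr)u_0\Bigr],
\end{split}
\end{equation}
where the $a_j$ and their derivatives are taken at $p$, and
\begin{gather*}
E_0=1,\quad E_1=-\frac{i\kappa_3}6,\quad E_2=\frac{\kappa_4}{24}-\frac{\kappa_3^2}{72},\quad
E_3=i\Bigl(\frac{\kappa_5}{120}-\frac{\kappa_3\kappa_4}{144}+\frac{\kappa_3^3}{1296}\Bigr),\\
E_4=-\frac{\kappa_6}{720}+\frac{\kappa_3\kappa_5}{720}+\frac{\kappa_4^2}{1152}-\frac{\kappa_3^2\kappa_4}{1728}+\frac{\kappa_3^4}{31104}.
\end{gather*}

{\rm (ii)} Suppose that $\phi_s=e^{is}$ is a CR $S^1$ action, so that $\tau\equiv0$. For $m\in\mathbb Z$, let $S_{k,m}$ be the Szeg\H{o} kernel of the $k$-th isotypical component of $\{u:Tu=imu\}$. The group $\Gamma=\{\zeta\in S^1:\zeta Y=Y\}$ is finite, and
\[
S_{k,m}(p,p)\sim\frac{(2\pi)^{d/2}d_k}{\Veff(p)}\sum_{j\geq0}m^{n-\frac d2-j}L_jf_{k,m},\qquad
f_{k,m}(y)=\sum_{\zeta\in\Gamma}\zeta^{-m}f_k(\zeta^{-1}y).
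\]
If $G\times S^1$ acts freely at $p$, then $d=\dim G$ and $f_{k,m}=\ol{\chi_k}$.
\end{theorem}

\begin{remark}\label{r-compare}
In the notation of \cite{HHS}, $\Delta_{d\mu}=\Veff^{2/d}\Delta_Y$, $S_G=\Veff^{2/d}S_Y$ and $R_e=-P_Y$. So our $b_{0,k}$ agrees with their Theorem~1.4, and our $b_{1,k}$ agrees with it when $B=0$. In general their formula lacks the terms in $B$, $C$ and $w$, and Example~\ref{ex-lens} is a counterexample to it. These terms are lost in Propositions~3.5 and~3.6 there, which in effect treat the orbit as totally geodesic. (We refer to the arXiv version of September 2020.)

When $\tau=0$ and $d=n$, one has $P_Y=2R$ and $|C|=|B|$, and \eqref{e-V} matches the scalar term in Tiba's formula \cite{Ti}. For free actions on circle bundles, the second coefficient was already computed, in a different form, in \cite{MZ}.
\end{remark}

The main step of the proof is an exact transport equation, Proposition~\ref{p-transport}. It recovers the Taylor series of $\wh S_m(e^\xi x,x)$ from the diagonal values alone. On circle bundles it is the infinitesimal form of the familiar use of the complexified action, as in Zelditch--Zhou \cite{ZZ} and Franks--Walter \cite{FW}, and \eqref{e-L2} has the shape of an Edgeworth expansion. The family $J_s$ is what makes the argument work when the Reeb flow is not CR. The binomial resummation in \eqref{e-Lj} is modelled on Polterovich's formula for heat invariants \cite{Po}. The Gaussian integrals in Section~\ref{s-global} parallel those of \cite{Ti}.

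\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

A family of functions is $O(m^{-\infty})$ if it and all its derivatives in the space variables are locally uniformly $O(m^{-N})$ for every $N$. Asymptotic expansions of functions are likewise understood with all space derivatives. If $\mathcal P$ is a homogeneous polynomial of degree $2\nu$ on $\mathbb R^d$, then
\begin{equation}\label{e-gauss}
\E[\mathcal P]=\frac{\Delta^\nu\mathcal P}{2^\nu\nu!},\qquad
\E\Bigl[\frac{|\xi|^{2r}}{2^rr!}\mathcal P\Bigr]=\binom{\nu+\frac d2+r-1}{r}\E[\mathcal P].
\end{equation}
The second identity follows by using polar coordinates.

\subsection{Pseudohermitian geometry}

The Levi metric is $\langle u,v\rangle=\frac12d\theta(u,Jv)$ on $HX$, with $T$ a unit normal to $HX$. We extend it complex bilinearly. Thus $d\theta(u,v)=2\langle Ju,v\rangle$ on $HX$.

The Tanaka--Webster connection $\nabla$ preserves $HX$, $J$, $T$ and the metric \cite{Ta}. For $u,v\in HX$, its torsion satisfies
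\[
{\rm Tor}(u,v)=d\theta(u,v)T,\qquad {\rm Tor}(T,u)=\tau u\in HX,\qquad \tau J=-J\tau .
\]
We put $\cR(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. The scalar curvature is $R=\frac12\sum_{a,b=1}^n\langle\cR(\eps_a,\ol\eps_a)\eps_b,\ol\eps_b\rangle$ for a unitary basis of $T^{1,0}X$. For $v\in HX$, write
\[
\alpha(v)=\langle\tau v,Jv\rangle=\langle\tau Jv,v\rangle,\qquad \cK(v)=\langle\cR(Jv,v)v,Jv\rangle .
\]

Since $[T,u]=\nabla_Tu-\tau u$, the Lie derivative of $J$ is $\mathcal L_TJ=2J\tau$. Hence \eqref{e-Js} gives $J_s=J+is\tau+O(s^2)$, and $U_0,U_1$ are as stated in the introduction.

For small $s$, $\mathbb CHX$ is the direct sum of the $i$-eigenspace of $J_-$ and the $(-i)$-eigenspace of $J_+$. Substitution in \eqref{e-Js} shows that
\begin{equation}\label{e-eigen}
J_-v=iv\ \Longrightarrow\ J_sv=iv,\qquad J_+v=-iv\ \Longrightarrow\ J_sv=-iv .
\end{equation}
We take $s_0$ so small that this applies for $|s|<s_0$.

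The group $G$ preserves $T$, the metric, $\nabla$ and $S$. Fix $\xi\in\mathfrak g$ and write $h=h_\xi$. The operator $A=\nabla_{\xi_X}-\mathcal L_{\xi_X}$ on sections of $HX$ is an endomorphism. It is skew and commutes with $J$, because both derivations preserve the metric and $J$. For $u\in HX$ we have
\begin{equation}\label{e-killing}
uh=-2\langle J\xi^H,u\rangle,\qquad \nabla_u\xi^H=Au-h\,\tau u,\qquad \nabla_uA=\cR(u,\xi_X).
\end{equation}
The first identity expresses $\mathcal L_{\xi_X}\theta=0$. The second is the horizontal part of $Au=\nabla_u\xi_X+{\rm Tor}(\xi_X,u)$. The third is a rewriting of $[\mathcal L_{\xi_X},\nabla_u]=\nabla_{[\xi_X,u]}$.

By equivariance of $\mu$, we have $Y\subset\mu^{-1}(0)$. Hence $\theta$ and $d\theta$ pull back to zero on $Y$, so that $TY\subset HX$, $JTY\perp TY$ and ${\rm Tor}$ vanishes on $TY$. It follows that the tangential part $\nabla^Y$ of $\nabla$ is the Levi-Civita connection of $Y$, and that the normal part $B$ is symmetric. Differentiating $\langle v_2,Jv_3\rangle=0$ along $Y$ shows that $C$ is totally symmetric.

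\subsection{The Szeg\H{o} kernel along the Reeb flow}

We use the following result.

\begin{theorem}[\cite{BS}, \cite{HS}]\label{t-BS}
The kernel $S(x,y)$ is smooth off the diagonal. Near each point of the diagonal, modulo a smooth function,
\[
S(x,y)\equiv\int_0^\infty e^{it\varphi(x,y)}\beta(x,y,t)\,dt,\qquad \beta\sim\sum_{j\geq0}\beta_j(x,y)t^{n-j},
\]
where ${\rm Im\,}\varphi\geq0$, $\varphi$ vanishes exactly on the diagonal, and $d_x\varphi=-d_y\varphi=\theta$ there. One can choose $\varphi$ and $\beta$ so that, with $T$ acting in $x$,
\[
(T^2\varphi)(x,x)=0,\quad T\beta_0=0,\quad \beta_0(x,x)=\frac1{2\pi^{n+1}},\quad \beta_1(x,x)=\frac{R(x)}{4\pi^{n+1}} .
\]
\end{theorem}

Put
\[
K(s;x,y)=S(\phi_{s/2}x,\phi_{-s/2}y),\qquad \varphi_s(x,y)=\varphi(\phi_{s/2}x,\phi_{-s/2}y).
\]
We have $\pr_s\varphi_s=1$ wherever $\varphi_s=0$. Therefore $K$ is a smooth function of $(x,y)$ with values in distributions in $s$. For such a distribution $F$, write $\wh F=\frac1{2\pi}\int Fe^{-ims}\rho(s)\,ds$.

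\begin{lemma}\label{l-symbol}
{\rm (i)} Near each point of the diagonal,
\[
\wh S_m(x,y)=e^{m\psi(x,y)}c(x,y,m)+O(m^{-\infty}),\qquad c\sim\sum_{r\geq0}c_r(x,y)m^{n-r},
\]
where $\psi$ is smooth, ${\rm Re\,}\psi\leq0$ and $\psi(x,x)=0$.

{\rm (ii)} The expansion \eqref{e-sigma} holds.

{\rm (iii)} Let $F_0(s;x)=K(s;x,x)$, and let $D$ be a differential operator in $(s,x)$ with smooth coefficients. Then $\wh{DF_0}\sim\wh D\sigma$, where $\wh D$ is obtained from the Taylor series of $D$ at $s=0$ by the substitutions $\pr_s\mapsto im$ and $s\mapsto i\pr_m$.
\end{lemma}

\begin{proof}
Near the diagonal, shrinking the support of $\rho$ changes $\wh S_m$ by $O(m^{-\infty})$. So we may assume that $|\pr_s\varphi_s-1|\leq\frac14$ on the support, and that
\[
\wh S_m(x,y)=\frac m{2\pi}\iint e^{im(t\varphi_s(x,y)-s)}\beta(\phi_{s/2}x,\phi_{-s/2}y,mt)\rho(s)\,dt\,ds+O(m^{-\infty}).
\]
For $t\notin[\frac12,2]$, the $s$-derivative of the phase has modulus at least a constant times $1+t$. Integration by parts shows that this region can be cut off, with error $O(m^{-\infty})$.

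For $x=y$, the only critical point is $(s,t)=(0,1)$. It is non-degenerate, with critical value $0$. The complex stationary phase theorem with parameters (\cite[Theorem~2.3]{MS}, \cite[Theorem~7.7.12]{Ho}) gives (i). The derivatives of the remainder are polynomially bounded in $m$, so they are rapidly decreasing by interpolation.

For (ii), Theorem~\ref{t-BS} gives $\varphi_s(x,x)=s+O(s^3)$ and $\beta_0(\phi_{s/2}x,\phi_{-s/2}x)=\frac1{2\pi^{n+1}}$. The phase is thus $s(t-1)+O(s^3)$. In the stationary phase formula \cite[Theorem~7.7.5]{Ho}, the first correction to the $\beta_0$ term is a combination of the operators $(\pr_s\pr_t)^{r+1}$, $r=0,1,2$, applied to $t^n\beta_0$ times the $r$-th power of the $O(s^3)$ remainder. All three vanish at $s=0$. Hence $a_0=\beta_0(x,x)$ and $a_1=\beta_1(x,x)$.

For (iii), consider the distributions $F$ which, up to smooth terms, have the form $\int_0^\infty e^{it\varphi_s(x,x)}\gamma(s,x,t)\,dt$ with $\gamma$ a classical symbol of integer order. This class contains $F_0$ and is stable under differential operators. By the argument above, $\wh F$ has an expansion in integer powers of $m$, of order at most that of $\gamma$.

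Derivatives in $x$ commute with the transform. Since $\rho'F$ is smooth, $\wh{\pr_sF}=im\wh F+O(m^{-\infty})$. Next, $i\pr_m\wh F=\wh{sF}$ also has an expansion, which must then be $i\pr_m$ applied termwise to that of $\wh F$. In particular, multiplication by $s^N$ times a smooth function of $(s,x)$ lowers the bound on the order by $N$. Taylor's formula for the coefficients of $D$ now gives (iii).
\end{proof}

\section{Local expression for the coefficients of all orders}

We first determine $\wh S_m$ to infinite order along the orbits.

\begin{proposition}\label{p-transport}
Let $\xi\in\mathfrak g$ and $F_t(s;x)=K(s;e^{t\xi}x,x)$. For $|s|<s_0$,
\begin{equation}\label{e-transport}
\pr_tF_t=\Bigl(h_\xi\,\pr_s-\frac i2J_s\xi^H\Bigr)F_t .
\end{equation}
Consequently, for every $q\geq0$,
\begin{equation}\label{e-jets}
\pr_t^q\big|_{t=0}\,\wh S_m(e^{t\xi}x,x)\sim(i\cE_\xi)^q\sigma(x,m).
\end{equation}
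\end{proposition}

\begin{proof}
Put $K_t(s;x,y)=K(s;e^{t\xi/2}x,e^{-t\xi/2}y)$. By $G$-invariance of $K$, we have $F_t(s;x)=K_t(s;x,x)$. A superscript will show the variable in which a vector field acts. Since $\xi_X$ and $T$ commute,
\[
\pr_tK_t=\tfrac12(\xi_X^{x}-\xi_X^{y})K_t,\qquad \pr_sK_t=\tfrac12(T^{x}-T^{y})K_t .
\]

Decompose $\xi^H=\xi'+\xi''$ with $J_-\xi'=i\xi'$ and $J_+\xi''=-i\xi''$. By \eqref{e-eigen}, $\xi'-\xi''=-iJ_s\xi^H$. The kernel $S(x,y)$ is annihilated by $T^{0,1}X$ in $x$ and by $T^{1,0}X$ in $y$, and $G$ preserves $J_\pm$. Therefore $(\xi'')^xK_t=0$ and $(\xi')^yK_t=0$. It follows that
\[
\bigl((\xi^H)^x-(\xi^H)^y\bigr)K_t=\bigl((\xi'-\xi'')^x+(\xi'-\xi'')^y\bigr)K_t .
\]
On the diagonal, the right side equals $-i(J_s\xi^H)F_t$. The vertical part $h_\xi T$ of $\xi_X$ contributes $h_\xi\pr_sF_t$ to $\pr_tF_t$. This proves \eqref{e-transport}.

The operator $D$ on the right of \eqref{e-transport} does not depend on $t$, so $\pr_t^qF_t|_{t=0}=D^qF_0$. By \eqref{e-E}, $\wh D=i\cE_\xi$. Lemma~\ref{l-symbol}(iii) gives \eqref{e-jets}.
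\end{proof}

From now on $\psi(\xi)$, $c(\xi,m)$ and $c_r(\xi)$ denote the values at $(e^\xi p,p)$ of the functions in Lemma~\ref{l-symbol}(i). By \eqref{e-jets}, as formal power series in $\xi$,
\begin{equation}\label{e-formal}
e^{m\psi(\xi)}c(\xi,m)=\sum_{q\geq0}\frac{i^q}{q!}(\cE_\xi^q\sigma)(p,m).
\end{equation}

\begin{proposition}\label{p-taylor}
The Taylor series of $\psi$ does not involve $\sigma$, and that of $c_r$ involves only $a_0,\dots,a_r$. For $\xi\in\mathfrak m\cong T_pY$, with $\nabla_\xi\xi:=(\nabla_{\xi^H}\xi^H)(p)$,
\begin{equation}\label{e-psi}
\begin{split}
\psi(\xi)={}&-\frac{|\xi|^2}2-\frac i6\langle\nabla_\xi\xi,J\xi\rangle\\
&+\frac1{24}\Bigl(|\nabla_\xi\xi|^2-\frac12\cK(\xi)-4|\xi|^2\alpha(\xi)\Bigr)+O(|\xi|^5),
\end{split}
\end{equation}
and
\begin{equation}\label{e-c0}
c_0(\xi)=a_0\Bigl(1+\frac{n+1}2\alpha(\xi)\Bigr)+O(|\xi|^3),\qquad c_1(0)=a_1(p).
\end{equation}
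\end{proposition}

\begin{proof}
Fix $\xi$, write $h=h_\xi$, and let $x$ vary near $p$. Let $\Psi$ and $\tilde c=\sum_r\tilde c_rm^{n-r}$ be the Taylor series in $t$ of $\psi(e^{t\xi}x,x)$ and $c(e^{t\xi}x,x,m)$, written in the variable $z=it$. By \eqref{e-jets}, $(\pr_z-\cE_\xi)(e^{m\Psi}\tilde c)=0$. This reads
\begin{equation}\label{e-conj}
\pr_z\tilde c+m(\pr_z\Psi-h)\tilde c=\sum_{l\geq0}\bigl(U_l+m(U_l\Psi)\bigr)(\Psi+\pr_m)^l\tilde c,
\end{equation}
with $\Psi=0$ and $\tilde c=\sigma$ at $z=0$. Since $\Psi=O(z)$, each coefficient of this equation has finitely many terms.

The series $\tilde c_0$ is invertible, so the coefficient of $m^{n+1}$ gives
\begin{equation}\label{e-eikonal}
\pr_z\Psi=h+\sum_{l\geq0}\Psi^l\,U_l\Psi .
\end{equation}
By \eqref{e-eikonal}, $\tilde c_{r+1}$ cancels from the coefficient of $m^{n-r}$. That coefficient then expresses $\pr_z\tilde c_r$ through $\Psi,\tilde c_0,\dots,\tilde c_r$, which proves the first assertion. For $r=0$ it is
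\begin{equation}\label{e-amp}
\pr_z\tilde c_0=\sum_{l\geq0}\Psi^l\,U_l\tilde c_0+(n+1)\sum_{l\geq1}l\,\Psi^{l-1}(U_l\Psi)\,\tilde c_0 .
\end{equation}

In the rest of the proof we abbreviate $\xi^H$ to $\xi$ and $\alpha(\xi^H)$ to $\alpha$. By \eqref{e-killing}, $U_0h=|\xi|^2$ and $U_1h=-\alpha$. Write $\Psi=\sum_{r\geq1}\kappa_rz^r/r!$. Equation \eqref{e-eikonal} gives $\kappa_1=h$, $\kappa_2=|\xi|^2$ and
\[
\kappa_3=U_0\kappa_2-2h\alpha,\qquad
\kappa_4=U_0\kappa_3-3\kappa_2\alpha+3h\,U_1\kappa_2+6h^2\,U_2h .
\]
By \eqref{e-killing}, $\nabla_{J\xi}\xi=JA\xi-h\tau J\xi$. Hence $U_0\kappa_2=\langle A\xi,J\xi\rangle+h\alpha$, and
\[
\kappa_3=\langle A\xi,J\xi\rangle-h\alpha .
\]
At $p$ we have $h=0$ and $A\xi=\nabla_\xi\xi$. Using \eqref{e-killing} again, at $p$,
\begin{align*}
(J\xi)\langle A\xi,J\xi\rangle
&=\langle\cR(J\xi,\xi)\xi,J\xi\rangle+\langle AJA\xi,J\xi\rangle+\langle A\xi,J^2A\xi\rangle\\
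&=\cK(\xi)-2|A\xi|^2 .
\end{align*}
Thus $U_0\kappa_3=|A\xi|^2-\frac12\cK(\xi)-|\xi|^2\alpha$ at $p$, and
\[
\kappa_4(p)=|A\xi|^2-\tfrac12\cK(\xi)-4|\xi|^2\alpha .
\]
Substituting $z=it$ proves \eqref{e-psi}.

Since $a_0$ is constant and $\Psi=zh+O(z^2)$, equation \eqref{e-amp} gives $\tilde c_0=a_0\bigl(1+\frac{n+1}2z^2U_1h\bigr)+O(z^3)$. This proves \eqref{e-c0}.
\end{proof}

\begin{proposition}\label{p-integral}
For every $f\in C^\infty(Y)$, with $L_j$ given by \eqref{e-Lj},
\begin{equation}\label{e-int}
\int_Y\wh S_m(y,p)f(y)\,dv_Y(y)\sim(2\pi)^{d/2}\sum_{j\geq0}m^{n-\frac d2-j}L_jf .
\end{equation}
The value $L_jf$ depends on $\sigma$ only through $a_0,\dots,a_j$.
\end{proposition}

\begin{proof}
For $y\in Y$ and $|s|<s_0$, the equality $\phi_sy=p$ holds only when $s=0$ and $y=p$. So the complement in $Y$ of any neighbourhood of $p$ contributes $O(m^{-\infty})$.

Near $p$ we use the chart $\mathfrak m\ni\xi\mapsto e^\xi p$. The formula for the differential of the exponential map, together with the fact that $G$ acts by isometries, gives $f\,dv_Y=u_f(\xi)\,d\xi$. Up to $O(m^{-\infty})$, the integral is therefore
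\[
\int e^{m\psi(\xi)}c(\xi,m)u_f(\xi)\,d\xi,
\]
with a cutoff near $\xi=0$ inserted. By \eqref{e-psi}, $\psi=-\frac12|\xi|^2+O(|\xi|^3)$, so \cite[Theorem~7.7.5]{Ho} applies. It shows that the expansion is obtained by integrating termwise, against $e^{-m|\xi|^2/2}d\xi$, the Taylor series
\[
N=e^{m(\psi+|\xi|^2/2)}\,c\,u_f .
\]

Let $N_{\nu,j}$ be the part of degree $2\nu$ in $\xi$ of $[m^{n+\nu-j}]N$. The coefficient of $(2\pi)^{d/2}m^{n-\frac d2-j}$ in the expansion is $\sum_\nu\E[N_{\nu,j}]$. It involves $c_r$ only for $r\leq j$, so Proposition~\ref{p-taylor} gives the last assertion. Every term of $[m^{n+r}]N$ has degree at least $3r$ in $\xi$. Hence $N_{\nu,j}=0$ for $\nu>3j$.

Put $W=e^{m\psi}c\,u_f$, and define $W_{\nu,j}$ in the same way. Since $N=e^{m|\xi|^2/2}W$, formula \eqref{e-gauss} gives
\begin{align*}
\sum_{\nu\leq3j}\E[N_{\nu,j}]
&=\sum_{\nu+r\leq3j}\E\Bigl[\frac{|\xi|^{2r}}{2^rr!}W_{\nu,j}\Bigr]
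=\sum_{\nu=0}^{3j}\E[W_{\nu,j}]\sum_{r=0}^{3j-\nu}\binom{\nu+\frac d2+r-1}{r}\\
&=\sum_{\nu=0}^{3j}\binom{3j+\frac d2}{3j-\nu}\frac{\Delta_\xi^\nu W_{\nu,j}}{2^\nu\nu!}.
\end{align*}
By \eqref{e-formal}, this is \eqref{e-Lj}.
\end{proof}

The Haar measure of $G$ pushes forward to $dv_Y/\Veff(p)$ on $Y$. Averaging over $G_p$ first, we get
\begin{equation}\label{e-average}
\wh S_{k,m}(p,p)=\frac{d_k}{\Veff(p)}\int_Y\wh S_m(y,p)f_k(y)\,dv_Y(y).
\end{equation}
With Proposition~\ref{p-integral}, this proves all of Theorem~\ref{t-main} except \eqref{e-L1} and \eqref{e-V}.

\section{Global expression for the second coefficient}\label{s-global}

The expansion \eqref{e-int} can be computed in any chart of $Y$. We pass to Riemannian normal coordinates $v\in T_pY$, and write $C(v)=C(v,v,v)$.

\begin{lemma}\label{l-normal}
In normal coordinates, $\psi=-\frac12|v|^2-\frac i6C(v)+\psi_4(v)+O(|v|^5)$, where
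\[
\psi_4(v)=\frac1{24}|B(v,v)|^2-\frac1{48}\cK(v)-\frac16|v|^2\alpha(v)-\frac i{12}(\nabla^Y_vC)(v,v,v).
\]
\end{lemma}

\begin{proof}
Decompose $\nabla_\xi\xi=\eta+B(\xi,\xi)$ with $\eta\in T_pY$. Since $JTY\perp TY$,
\[
\langle\nabla_\xi\xi,J\xi\rangle=C(\xi),\qquad |\nabla_\xi\xi|^2=|\eta|^2+|B(\xi,\xi)|^2 .
\]
In normal coordinates, the curve $e^{t\xi}p$ has the form
\[
\gamma(t)=t\xi+\tfrac{t^2}2\eta+\tfrac{t^3}6\eta'+O(t^4).
\]
Its speed is constant. We have $\gamma\wedge\dot\gamma=O(t^2)$, so the squares of its Riemannian and Euclidean speeds differ by $O(t^3)$. Comparing coefficients gives $\langle\xi,\eta\rangle=0$ and $\langle\xi,\eta'\rangle=-|\eta|^2$. For $v=\gamma(1)$, we obtain
\[
|v|^2=|\xi|^2-\tfrac1{12}|\eta|^2+O(|\xi|^5),\qquad C(v)=C(\xi)+\tfrac32C(\xi,\xi,\eta)+O(|\xi|^5).
\]
The tensor $C$ is $G$-invariant, so $C(\dot\gamma,\dot\gamma,\dot\gamma)$ is constant along the curve. Differentiating gives $3C(\xi,\xi,\eta)=-(\nabla^Y_\xi C)(\xi,\xi,\xi)$. Now substitute these identities in \eqref{e-psi}.
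\end{proof}

Let $\mathbf H=\sum_aB(e_a,e_a)$ be the mean curvature vector.

\begin{lemma}\label{l-curv}
For the Gaussian mean over $v\in T_pY$,
\[
\E[\cK(v)]=3P_Y-2S_Y+4(d-1)\tau_Y+2|\mathbf H|^2-2|B|^2 .
\]
\end{lemma}

\begin{proof}
For horizontal vectors, the first Bianchi identity says that the cyclic sum of $\cR(v_1,v_2)v_3$ equals the cyclic sum of $d\theta(v_1,v_2)\tau v_3$. Apply it to $\eps_a,\eps_b,\ol\eps_c$ and separate types. This gives
\begin{equation}\label{e-bianchi}
\cR(\eps_a,\ol\eps_c)\eps_b=\cR(\eps_b,\ol\eps_c)\eps_a,\qquad
\cR(\eps_a,\eps_b)\ol\eps_c=2i(\delta_{bc}\tau\eps_a-\delta_{ac}\tau\eps_b).
\end{equation}
Put $\cR_{a\bar bc\bar e}=\langle\cR(\eps_a,\ol\eps_b)\eps_c,\ol\eps_e\rangle$ and $Q=\sum_{a,b}\cR_{a\bar ba\bar b}$. By \eqref{e-bianchi}, $\sum_{a,b}\cR_{a\bar bb\bar a}=P_Y$. For $v=\sum v_ae_a$, we have $\cK(v)=\sum\cR_{a\bar bc\bar e}v_av_bv_cv_e$. Wick's formula then gives
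\[
\E[\cK]=2P_Y+Q .
\]

To eliminate $Q$, insert $e_a=(\eps_a+\ol\eps_a)/\sqrt2$ in the sectional curvatures. Since $\cR(\cdot,\cdot)$ is skew and preserves types,
\begin{align*}
\sum_{a,b}\langle\cR(e_a,e_b)e_b,e_a\rangle
&=\tfrac12(P_Y-Q)+{\rm Re}\sum_{a,b}\langle\cR(\eps_a,\eps_b)\ol\eps_b,\eps_a\rangle\\
&=\tfrac12(P_Y-Q)+2(d-1)\tau_Y .
\end{align*}
The last step uses \eqref{e-bianchi} and $\langle\tau\eps_a,\eps_a\rangle=\langle\tau e_a,e_a\rangle-i\alpha(e_a)$. By the Gauss equation, the left side equals $S_Y-|\mathbf H|^2+|B|^2$. Solving for $Q$ proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t-main}]
In normal coordinates,
\[
dv_Y=\bigl(1-\tfrac16{\rm Ric}_Y(v,v)+O(|v|^3)\bigr)dv .
\]
We have $a_1/a_0=R/2$. By \eqref{e-c0} and Lemma~\ref{l-normal}, the stationary phase formula gives
\begin{equation}\label{e-preL1}
\begin{split}
\frac{L_1f}{a_0}={}&\E\Bigl[\frac12{\rm Hess\,}f(v,v)-\frac i6C(v)\,df(v)\Bigr]\\
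&+f(p)\,\E\Bigl[\frac R2+\psi_4(v)-\frac{C(v)^2}{72}+\frac{n+1}2\alpha(v)-\frac16{\rm Ric}_Y(v,v)\Bigr].
\end{split}
\end{equation}
Wick's formula yields
\begin{gather*}
\E[C(v)\,df(v)]=3\,df(w),\qquad \E[C(v)^2]=6|C|^2+9|w|^2,\\
\E[|B(v,v)|^2]=|\mathbf H|^2+2|B|^2,\qquad \E[(\nabla^Y_vC)(v,v,v)]=3\,{\rm div\,}w,\\
\E[\alpha(v)]=\tau_Y,\qquad \E[|v|^2\alpha(v)]=(d+2)\tau_Y .
\end{gather*}
The vector field $w$ on $Y$ is $G$-invariant. Its divergence is thus constant, and so it vanishes because $Y$ is compact. With Lemma~\ref{l-curv}, we get
\[
\E[\psi_4]=\frac{|B|^2}8-\frac{P_Y}{16}+\frac{S_Y}{24}-\frac{d+1}4\tau_Y .
\]
Inserting these values in \eqref{e-preL1} gives \eqref{e-L1} and \eqref{e-V}.
\end{proof}

\section{Circle actions and examples}

\begin{proof}[Proof of Theorem~\ref{t-circle}]
(i) If $\tau\equiv0$, then $J_\pm=J$, so $J_s=J$ and $U_l=0$ for $l\geq1$. Equations \eqref{e-eikonal} and \eqref{e-conj} become $\pr_z\Psi=h_\xi+U\Psi$ and $\pr_z\tilde c=U\tilde c$. Since $h_\xi(p)=0$ and $Uh_\xi=|\xi^H|^2$, their solutions give the Taylor series
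\[
\psi(\xi)=\sum_{r\geq2}\frac{i^r}{r!}\kappa_r(\xi),\qquad c(\xi,m)=\sum_{j\geq0}m^{n-j}(e^{iU}a_j)(p).
\]
Replace $\xi$ by $\delta\xi$, where $\delta=m^{-1/2}$. Then
\begin{align*}
e^{m\psi}&=e^{-|\xi|^2/2}\bigl(E_0+\delta E_1+\dots+\delta^4E_4+\cdots\bigr),\\
m^{-n}c&=a_0+\delta^2a_1+i\delta^3Ua_1+\delta^4\bigl(a_2-\tfrac12U^2a_1\bigr)+\cdots,
\end{align*}
and $u_f=\sum_r\delta^ru_r$. By the proof of Proposition~\ref{p-integral}, $L_2f$ is the Gaussian mean of the coefficient of $\delta^4$ in $e^{|\xi|^2/2}m^{-n}e^{m\psi}c\,u_f$. This is \eqref{e-L2}.

(ii) The actions of $G$ and $S^1$ commute, so $\zeta Y$ is either equal to $Y$ or disjoint from it. The closed subgroup $\Gamma$ is finite because $T$ is not tangent to $Y$. We have
\begin{align*}
S_{k,m}(p,p)&=d_k\int_GS_m(gp,p)\,\ol{\chi_k(g)}\,dg,\\
S_m(x,y)&=\frac1{2\pi}\int_0^{2\pi}S(e^{is}x,y)e^{-ims}\,ds .
\end{align*}
The kernel $S(e^{is}y,p)$ is smooth in $(s,y)\in\mathbb R\times Y$ wherever $e^{is}\notin\Gamma$. Moreover, $K(s;x,y)=S(e^{is}x,y)$ by $S^1$-invariance. Inserting a translate of $\rho$ at each point of $\Gamma$, we obtain, uniformly for $y\in Y$,
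\[
S_m(y,p)=\sum_{\zeta\in\Gamma}\zeta^{-m}\wh S_m(\zeta y,p)+O(m^{-\infty}).
\]
Each $\zeta\in\Gamma$ acts on $Y$ by an isometry. So, up to $O(m^{-\infty})$, $S_{k,m}(p,p)$ is the right side of \eqref{e-average} with $f_{k,m}$ in place of $f_k$. There are only finitely many functions $f_{k,m}$, and Proposition~\ref{p-integral} applies to each of them. If $G\times S^1$ acts freely at $p$, then $\Gamma$ and $G_p$ are trivial.
\end{proof}

We finish with two cases in which the kernel can be computed directly. They show that the second fundamental form and the torsion do contribute to $b_{1,k}$. In both, $k=0$ stands for the trivial representation.

\begin{example}\label{ex-lens}
Let $0<a<N$ be integers, and put $q=a/N$ and $\lambda=q(1-q)$. Take $X=S^3/\mathbb Z_N$, the quotient by the scalar action, with
\[
\theta=N\,{\rm Im}(\ol z_0dz_0+\ol z_1dz_1).
\]
The Reeb flow $z\mapsto e^{is/N}z$ is a free CR circle action, and $X$ has volume $2\pi^2N$. Let $G=S^1$ act by $(z_0,z_1)\mapsto(e^{i(1-q)t}z_0,e^{-iqt}z_1)$. Then $\mu^{-1}(0)=\{|z_0|^2=q\}$, and all hypotheses of \cite{HHS} hold.

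The invariant CR functions of degree $m$ are the multiples of $z_0^{am}z_1^{(N-a)m}$. Therefore
\[
S_{0,m}(p,p)=\frac{Nm+1}{2\pi^2N}\binom{Nm}{am}q^{am}(1-q)^{(N-a)m},
\]
and Stirling's formula gives
\[
\frac{b_{1,0}}{b_{0,0}}=\frac{13}{12N}-\frac1{12N\lambda}.
\]

On the other hand, $Y$ projects to a circle of latitude on a sphere of curvature $4/N$. Thus $P_Y=2R=4/N$, $S_Y=\tau_Y=0$ and $|B|^2=|C|^2=|w|^2=(1-4\lambda)/(N\lambda)$. Formula \eqref{e-V} gives $\mathcal V=\frac3{4N}-\frac{1-4\lambda}{12N\lambda}$, which is the same value. The formula of \cite{HHS} gives $\frac3{4N}$ for every $a$. For $N=3$ and $a=1$, the true value is $\frac{17}{72}$ rather than $\frac14$.
\end{example}

\begin{example}
Let $X=\{|y|=1\}\subset\mathbb C^2/2\pi\mathbb Z^2$, where the holomorphic coordinate is $x-iy$, and let $\theta=y\cdot dx$. The Reeb flow $x\mapsto x+sy$ is neither periodic nor CR. Let $G=S^1$ translate $x_1$, and take $p$ with $y=(0,1)$.

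The functions $e^{i\ell\cdot x+\ell\cdot y}$, $\ell\in\mathbb Z^2$, form an orthogonal basis of ${\rm Ker\,}\ddbar_b$. Their squared norms are proportional to the Bessel function $I_0(2|\ell|)$. So the invariant Szeg\H{o} kernel at $(\phi_{s/2}p,\phi_{-s/2}p)$ is a constant times
\[
\sum_{l\in\mathbb Z}e^{ils}\frac{e^{2l}}{I_0(2l)} .
\]
As $l\to+\infty$, we have $e^{2l}/I_0(2l)=\sqrt{4\pi l}\,\bigl(1-\frac1{16l}+\cdots\bigr)$. Poisson summation gives $b_{1,0}/b_{0,0}=-\frac1{16}$.

To evaluate \eqref{e-V}, write $y=(\cos\gamma,\sin\gamma)$ and $e=-\sin\gamma\,\pr_{x_1}+\cos\gamma\,\pr_{x_2}$. Then $Je=-\pr_\gamma$, $|e|^2=\frac12$ and $[Je,e]=T$. Also $\nabla_ue=0$ for $u\in HX$, and $\nabla_Te=\tau e=-\frac12Je$. Hence $B=0$, $P_Y=2R=1$ and $\tau_Y=-\frac12$. We obtain $\mathcal V=\frac14-\frac1{16}-\frac14=-\frac1{16}$, where the last summand is the torsion term.
\end{example}

\end{document}
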